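\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Winding number $m$ and $-m$ patterns]{A short proof that winding number $m$ and $-m$ patterns are infinitely far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller proved that patterns of winding numbers $m>0$ and $-m$ are an infinite distance apart in their action on knot concordance. We give a short proof that uses no branched covers or Casson-Gordon invariants. It applies to any two distinct winding numbers, and shows that the distance grows linearly along the multiples of one explicit genus one knot.
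\end{abstract}

\maketitle

\section{Introduction}

The four-genus makes the knot concordance group into a metric space, in which $d(J,J')=g_4(J\#-J')$ is the least genus of a cobordism from $J$ to $J'$. A pattern $P$ in the solid torus acts on this space by $J\mapsto P(J)$, and two patterns can be compared by means of
\[
d(P,Q)=\sup_J d(P(J),Q(J)).
\]
We allow locally flat surfaces, so all of our lower bounds also hold in the smooth category. Cochran and Harvey decided when this supremum is finite, except in the case of opposite winding numbers.

\begin{thm}[Cochran-Harvey \cite{CH18}]\label{thm:CH}
Patterns with equal winding numbers are a finite distance apart. Patterns whose winding numbers differ in absolute value are not.
\end{thm}

The remaining case is harder because it requires telling a knot from its reverse, which Tristram-Levine signatures cannot do. Kim and Livingston \cite{KL05} had shown that a knot can be arbitrarily far from its reverse, and this settles winding numbers $\pm1$; see \cite{Liv20} for a sharpening. Miller then settled the general case.

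\begin{thm}[Miller \cite{Mil19}]\label{thm:Miller}
If $P$ has winding number $m>0$ and $Q$ has winding number $-m$, then $d(P,Q)=\infty$.
\end{thm}

Miller reduces to cables and applies an equivariant form of Gilmer's Casson-Gordon genus bound \cite{Gil82}, together with two satellite formulae of Litherland \cite{Lit84}. Her examples depend on primes $p\nmid m$ and $q\equiv 1 \pmod p$. They are built using realization theorems for Alexander modules and for signature functions, and are analyzed through the eigenspaces of the $p$-fold branched cover. We work in the infinite cyclic cover instead, where none of these choices is needed and a single knot serves for all patterns.

Let $K$ be the knot obtained from $9_{46}$ by tying a right-handed trefoil into one band of its standard genus one Seifert surface and a left-handed trefoil into the other. Write $NK$ for the connected sum of $N$ copies of $K$.

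\begin{thm}\label{thm:main}
Let $P$ and $Q$ be patterns with winding numbers $m\neq n$. There is a constant $c=c(P,Q)$ such that for all $N\geq1$,
\[
d\big(P(NK),Q(NK)\big)\geq \frac{N}{14}-c.
\]
\end{thm}

Theorem~\ref{thm:Miller} is the case $n=-m$, and there the idea is as follows. In the Alexander module of $P(NK)\#-Q(NK)$, the curves that carry right-handed trefoils are annihilated by $t^m-2$, and those that carry left-handed trefoils by $t^{-m}-2$. A surface of small genus cannot kill most of these curves. Multiplying by one of the two polynomials then removes all the trefoils of one handedness, and the signatures of the others add up with no cancellation.

The proof does not use Theorem~\ref{thm:CH} or the results of \cite{KL05}. In particular, it supplies the whole ``only if'' direction of the following classification, whose ``if'' direction is the first half of Theorem~\ref{thm:CH}.

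\begin{cor}[\cite{CH18,Mil19}]
Two patterns are a finite distance apart if and only if their winding numbers agree.
\end{cor}

\section{Acknowledgements}

Several ideas used here come from earlier work. Tying a knot and its mirror image into two bands is the construction of Kim and Livingston \cite{KL05}. T.~Kim \cite{Kim22} used von Neumann $\rho$-invariants to find knots that are not rationally concordant to their reverses. That concordance obstruction is the closest precedent for our method, and the idea that $\rho$-invariants still detect reversal after the substitution $t\mapsto t^m$ belongs there. Bounding the genus by combining $\rho$-invariants with a count of generators is due to Cha \cite{Cha08}, following Gilmer \cite{Gil82}, and was developed further by Cha, Miller and Powell \cite{CMP21}; Proposition~\ref{prop:W} is a version of their arguments. Separating $\rho$-invariants by coprime polynomials goes back to \cite{KK08,CHL11}.

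\section{Background}

Knots and manifolds are oriented, $U$ is the unknot, and $-J$ is the reversed mirror image of $J$. We write $E_J$ for the exterior of $J$ and $M_J$ for its $0$-surgery. A \emph{pattern} is a knot $P$ in $V=S^1\times D^2$, and its \emph{winding number} is its class in $H_1(V)=\Z$. The satellite $P(J)$ is the image of $P$ when $V$ is identified with the $0$-framed tubular neighborhood of $J$.

Let $\Lambda=\Q[t^{\pm1}]$. For a connected space $X$ with a given isomorphism $H_1(X)\cong\Z$, let $\A(X)=H_1(X;\Lambda)$ be the first rational homology of the infinite cyclic cover. For a knot, put $\A(J)=\A(E_J)=\A(M_J)$, where $t$ corresponds to the positive meridian. A null-homologous curve $\eta$ in $X$ has a class $[\eta]\in\A(X)$, defined up to a power of $t$. Let $r(B)$ denote the least number of generators of a finitely generated $\Lambda$-module $B$. It is subadditive in extensions and, since $\Lambda$ is a principal ideal domain, does not increase on passing to submodules or quotients.

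The von Neumann invariant $\rho(M,\phi)$ is a real number associated to a closed $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. If $(M,\phi)$ bounds a $4$-manifold, then $\rho(M,\phi)$ is the $L^2$-signature of that manifold minus its ordinary signature. For us $\Gamma$ will always be $B\rtimes\Z$, where $B$ is a finitely generated $\Lambda$-module and $1\in\Z$ acts by $t$. Such a group is metabelian and poly-(torsion-free abelian). We quote two standard properties of $\rho$ in this setting. The first holds because each of the two signatures is bounded by the second Betti number.

\begin{thm}[Cha {\cite[Theorem 1.1(1)]{Cha08}}]\label{thm:bound}
If $M$ bounds a compact connected topological $4$-manifold $W$ and $\phi$ extends to $\pi_1(W)$, then $|\rho(M,\phi)|\leq 2b_2(W)$.
\end{thm}

For the second, let $\eta_1,\dots,\eta_s$ be null-homologous curves in the exterior of a knot $L_0$ that form an unlink in $S^3$. To \emph{infect} $L_0$ by knots $J_1,\dots,J_s$ is to replace a neighborhood of each $\eta_i$ by $E_{J_i}$, interchanging meridians and longitudes. This ties the strands passing through $\eta_i$ into $J_i$, without twisting, and produces a new knot $L$. We also write $\eta_i$ for the longitude of $\eta_i$, which lies in both $M_{L_0}$ and $M_L$. Let $\rho_0(J)$ be the average of the Tristram-Levine signature function of $J$ over the unit circle. For the two trefoils it equals $\pm4/3$.

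\begin{thm}[Cochran-Harvey-Leidy {\cite[Lemma 2.3]{CHL09}}, after \cite{COT04}]\label{thm:infection}
Each $\phi\colon\pi_1(M_L)\to\Gamma$ determines a homomorphism $\phi_0\colon\pi_1(M_{L_0})\to\Gamma$ that agrees with $\phi$ outside the neighborhoods of the $\eta_i$, and
\[
\rho(M_L,\phi)=\rho(M_{L_0},\phi_0)+\sum_{i\,:\,\phi(\eta_i)\neq1}\rho_0(J_i).
\]
\end{thm}

We also need two facts about Alexander modules, which we prove. The first is a case of the classical satellite formula \cite{Sei50,LM85}.

\begin{prop}\label{prop:satellite}
Let $P$ have winding number $m$, with $P(U)=U$. Suppose that $\A(J)=\bigoplus_j\Lambda/(p_j(t))$, with the summands generated by curves in $E_J$. Then $\A(P(J))=\bigoplus_j\Lambda/(p_j(t^m))$, with the summands generated by the same curves.
\end{prop}

\begin{proof}
Write $E_{P(J)}=E_J\cup_{\partial V}Y$, where $Y$ is the exterior of $P$ in $V$, and apply Mayer-Vietoris in the infinite cyclic cover of $E_{P(J)}$. If $m\neq0$, the preimage of $E_J$ consists of $|m|$ copies of its own infinite cyclic cover, and has first homology $\bigoplus_j\Lambda/(p_j(t^m))$. Each copy has connected boundary, whose first homology is generated by a lift of the longitude $\lambda$, and this lift bounds in that copy. Hence
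\[
\A(P(J))=\bigoplus\nolimits_j\Lambda/(p_j(t^m))\ \oplus\ H_1(Y;\Lambda)/\langle\lambda\rangle .
\]
The last summand is independent of $J$, and taking $J=U$ shows that it vanishes. If $m=0$, then $E_J$ lifts and is a homology solid torus, so $\A(P(J))\cong\A(P(U))=0$. This agrees with the formula because $p_j(1)\neq0$.
\end{proof}

\begin{prop}\label{prop:W}
Suppose that a knot $L$ bounds a surface $F$ of genus $g$ in $B^4$. Then $M_L$ bounds a compact connected $4$-manifold $W$ such that $H_1(M_L)\to H_1(W)$ is an isomorphism, $b_2(W)=2g$, and the image $I$ of $i_*\colon\A(L)\to\A(W)$ satisfies
\[
r(\A(L))\leq 2r(I)+2g.
\]
\end{prop}

\begin{proof}
The surface $F$ has a normal bundle \cite[Section 9.3]{FQ90}, and its exterior $X$ has $H_1(X)=\Z$ and $\chi(X)=2g$. Frame $F$ so that $H_1(F\times\{1\})\to H_1(X)$ is zero. Choose a handlebody $H$ with $\partial H=F\cup D^2$ and set $W=X\cup_{F\times S^1}(H\times S^1)$. Then $\partial W=M_L$, and by Mayer-Vietoris $H_1(W)=\Z$ is generated by the meridian. So $b_3(W)=b_1(W,M_L)=0$ and $b_2(W)=\chi(W)=2g$.

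The kernel of $i_*$ is the image of $H_2(W,M_L;\Lambda)$. Up to the involution $t\mapsto t^{-1}$, duality identifies this with the image of $i^*\colon H^2(W;\Lambda)\to H^2(M_L;\Lambda)$. Consider the universal coefficient sequence
\[
0\to\Ext(\A(W),\Lambda)\to H^2(W;\Lambda)\to\Hom(H_2(W;\Lambda),\Lambda)\to0 .
\]
By naturality, the restriction of $i^*$ to the left term factors through $\Ext(I,\Lambda)$, which is isomorphic to $I$ because $I$ is torsion. The right term is free of rank at most $2g$, because $H_2(W;\Lambda)/(t-1)$ embeds in $H_2(W;\Q)$. Thus $r(\ker i_*)=r(\im i^*)\leq r(I)+2g$. Finally, $r(\A(L))\leq r(\ker i_*)+r(I)$.
\end{proof}

\section{Patterns with distinct winding numbers are infinitely far apart}

We first reduce to patterns that send the unknot to itself.

\begin{prop}\label{prop:unknot}
For every pattern $P$ there is a pattern $P'$ of the same winding number with $P'(U)=U$ and $d(P,P')<\infty$.
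\end{prop}

\begin{proof}
A diagram of $P$ on an annulus is also a diagram of $P(U)$. Change some of its crossings, say $u$ of them, so as to unknot $P(U)$, and call the resulting pattern $P'$. For every $J$ the knots $P(J)$ and $P'(J)$ differ by $u$ crossing changes, so $d(P,P')\leq u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $P'$ and $Q'$ as in Proposition~\ref{prop:unknot}. Theorem~\ref{thm:examples} below gives $d(P'(NK),Q'(NK))\geq N/14$. By the triangle inequality we may take $c=d(P,P')+d(Q,Q')$.
\end{proof}

From now on, $P$ and $Q$ have winding numbers $m\neq n$ and satisfy $P(U)=Q(U)=U$.

The knot $R=9_{46}$ bounds a disc with two bands, each unknotted and untwisted, with Seifert matrix $S=\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. Small circles around the two bands generate $\A(R)$, with presentation matrix
\[
tS-S^{T}=\begin{pmatrix}0&2t-1\\t-2&0\end{pmatrix}.
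\]
Name the circles $\alpha$ and $\beta$ so that they generate the first and second summand, respectively, of $\A(R)=\Lambda/(t-2)\oplus\Lambda/(t^{-1}-2)$. Our knot $K$ is obtained by infecting $R$ by a right-handed trefoil along $\alpha$ and a left-handed trefoil along $\beta$. This does not change the Seifert matrix, so $\A(K)$ has the same description.

Fix $N\geq 1$ and put
\[
L_0=P(NR)\#-Q(NR),\qquad L=P(NK)\#-Q(NK).
\]
For $1\leq i\leq N$, let $\alpha_i,\beta_i$ be the copies of $\alpha,\beta$ in the first summand, and let $\alpha_i',\beta_i'$ be their reflected copies in the second. The copies of $\alpha$ and $\beta$ miss a Seifert surface of $NR$, so they are null-homologous and infection along them preserves the $0$-framing of $NR$. Hence $L$ is obtained from $L_0$ by infection along this $4N$-component unlink.

Passing from $Q(NK)$ to $-Q(NK)$ changes the handedness of every trefoil. It does not change the action of $t$, since reflection and reversal each negate linking numbers. By Proposition~\ref{prop:satellite}, $\A(L)$ is therefore the direct sum of cyclic modules generated by the $4N$ curves, as follows.
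\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
\text{curve}&\alpha_i&\beta_i'&\beta_i&\alpha_i'\\ \hline
\text{annihilator}&t^{m}-2&t^{-n}-2&t^{-m}-2&t^{n}-2\\
\text{trefoil}&\text{right}&\text{right}&\text{left}&\text{left}
\end{array}
\]
Since $m$ and $n$ are not both zero, $r(\A(L))\geq N$.

Call the curves $\alpha_i,\beta_i'$ \emph{positive} and the curves $\beta_i,\alpha_i'$ \emph{negative}. The positive and negative curves are annihilated respectively by
\[
f_+=(t^m-2)(t^{-n}-2)\qquad\text{and}\qquad f_-=(t^{-m}-2)(t^n-2).
\]
A common complex root $z$ of $t^a-2$ and $t^b-2$ satisfies $|z|^a=|z|^b=2$, which forces $a=b\neq0$. As $m\neq n$, it follows that \emph{$f_+$ and $f_-$ are coprime}.

\begin{prop}\label{prop:base}
If $\phi_0\colon\pi_1(M_{L_0})\to\Gamma$ kills all the negative curves, or all the positive curves, then $\rho(M_{L_0},\phi_0)=0$.
\end{prop}

\begin{proof}
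We treat the negative curves; for the positive ones, interchange $\alpha$ and $\beta$. Cutting the bands encircled by the $\beta_i$ turns $NR$ into an unlink of $N+1$ components. Capping off $N$ of these gives a concordance from $NR$ to $U$. Its exterior is built from $E_{NR}\times[0,1]$ by attaching a $2$-handle along each $\beta_i$ and a $3$-handle for each cap, so its group is $\pi_1(E_{NR})/\langle\!\langle\beta_1,\dots,\beta_N\rangle\!\rangle$.

Insert $P\times[0,1]$ into a tubular neighborhood of this concordance and cap off $P(U)=U$ with the standard disc. By van Kampen's theorem, the result is a slice disc for $P(NR)$ with group $\pi_1(E_{P(NR)})/\langle\!\langle\beta_1,\dots,\beta_N\rangle\!\rangle$. Do the same for $Q$, cutting the other $N$ bands, then reflect and reverse. The boundary connected sum of the two discs is a slice disc for $L_0$ whose group is $\pi_1(E_{L_0})$ modulo the negative curves. So $\phi_0$ extends over its exterior, which has boundary $M_{L_0}$ and $b_2=0$. Now apply Theorem~\ref{thm:bound}.
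\end{proof}

\begin{thm}\label{thm:examples}
If $P$ and $Q$ have distinct winding numbers and $P(U)=Q(U)=U$, then $L=P(NK)\#-Q(NK)$ has $g_4(L)\geq N/14$.
\end{thm}

\begin{proof}
Let $g=g_4(L)$, and take $W$ and $I$ from Proposition~\ref{prop:W}. Say that one of the $4N$ curves \emph{survives} if its class in $\A(W)$ is nonzero. Suppose that exactly $k$ positive curves and at most $k$ negative curves survive; if the negative survivors are the more numerous, interchange the two signs in what follows. The surviving curves generate $I$, so $r(I)\leq2k$ and
\begin{equation}\label{eq:count}
N\leq r(\A(L))\leq 4k+2g.
\end{equation}

Let $\pi=\pi_1(W)$, let $\pi'$ be its commutator subgroup, and let $\mu\in\pi$ be a positive meridian of $L$. Then $\pi=\pi'\rtimes\langle\mu\rangle$ and $\A(W)=H_1(\pi';\Q)$, with $t$ acting as conjugation by $\mu$. Multiplication by $f_-$ commutes with $t$, so we obtain a homomorphism
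\[
\phi\colon\pi\to\A(W)\rtimes\Z,\qquad \phi(x\mu^j)=(f_-\cdot[x],\,j)\quad\text{for }x\in\pi',\ j\in\Z.
\]
It kills every negative curve. A positive curve $\eta$ satisfies $f_+\cdot[\eta]=0$, so by coprimality $f_-\cdot[\eta]=0$ if and only if $[\eta]=0$. Thus the curves on which $\phi$ is nontrivial are exactly the $k$ positive survivors, and all of these carry right-handed trefoils.

Restrict $\phi$ to $\pi_1(M_L)$. Theorem~\ref{thm:infection} and Proposition~\ref{prop:base} compute its $\rho$-invariant, and Theorem~\ref{thm:bound} bounds it:
\[
\tfrac43\,k=|\rho(M_L,\phi)|\leq 2b_2(W)=4g .
\]
Hence $k\leq3g$, and \eqref{eq:count} gives $N\leq14g$.
\end{proof}

\begin{thebibliography}{CMP21}

\bibitem[Cha08]{Cha08}
J.~C. Cha, \emph{Topological minimal genus and $L^2$-signatures}, Algebr. Geom. Topol. \textbf{8} (2008), 885--909; arXiv:math/0609411.

\bibitem[CMP21]{CMP21}
J.~C. Cha, A.~N. Miller, and M.~Powell, \emph{Two-solvable and two-bipolar knots with large four-genera}, Math. Res. Lett. \textbf{28} (2021), 331--382.

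\bibitem[CH18]{CH18}
T.~D. Cochran and S.~Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018), 2509--2540.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482; arXiv:0710.3082.

\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gil82]{Gil82}
P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

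\bibitem[KK08]{KK08}
S.-G. Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4079--4087.

\bibitem[KL05]{KL05}
S.-G. Kim and C.~Livingston, \emph{Knot mutation: 4-genus of knots and algebraic concordance}, Pacific J. Math. \textbf{220} (2005), 87--105.

\bibitem[Kim22]{Kim22}
T.~Kim, \emph{Knot reversal and rational concordance}, arXiv:2202.02496.

\bibitem[Lit84]{Lit84}
R.~A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory, Contemp. Math. \textbf{35}, Amer. Math. Soc., 1984, 327--362.

\bibitem[Liv20]{Liv20}
C.~Livingston, \emph{The cobordism distance between a knot and its reverse}, arXiv:2011.12287.

\bibitem[LM85]{LM85}
C.~Livingston and P.~Melvin, \emph{Abelian invariants of satellite knots}, Geometry and topology, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 217--227.

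\bibitem[Mil19]{Mil19}
A.~N. Miller, \emph{Winding number $m$ and $-m$ patterns acting on concordance}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2723--2731.

\bibitem[Sei50]{Sei50}
H.~Seifert, \emph{On the homology invariants of knots}, Quart. J. Math. Oxford Ser. (2) \textbf{1} (1950), 23--32.

\end{thebibliography}

\end{document}
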